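\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,tikz}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\F}{\FFF^{\Z^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\half}{\tfrac12+\Z}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\par\medskip}

\begin{document}

\title[Ehrenfest wind-tree model]{An elementary proof of typical recurrence
for the Ehrenfest wind-tree model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Troubetzkoy's theorem that the Baire
typical wind-tree model is recurrent. The recurrence of the underlying periodic
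tables, previously obtained from the theory of translation surfaces, is deduced
from a parity argument and the Lebesgue density theorem.
\end{abstract}

\maketitle

The wind-tree model goes back to the work of Paul and Tatiana Ehrenfest on the
foundations of statistical mechanics \cite{EhEh}. A point travels through the
plane and is reflected elastically by fixed rectangles. The table has infinite
area, so Poincar\'e's theorem does not apply and even recurrence needs a proof.

The first results concern the periodic table $W_e$, which has a rectangle of
dimensions $e\in(0,1)^2$ centered at each point of $\Z^2$. Hardy and Weber
\cite{HaWe} treated special dimensions and directions. Hubert, Leli\`evre and
Troubetzkoy \cite{HuLeTr} proved that $W_e$ is recurrent for $e$ in
$$
\EEE=\bigl\{(p/q,r/s)\in(0,1)^2 : p,r \text{ odd},\ q,s \text{ even}\bigr\},
$$
and deduced that there is a dense $G_\delta$ set of such dimensions, called
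$\EEE'$ in \cite{Tr}. They use McMullen's work on square-tiled surfaces of genus
two \cite{Mc} and Diophantine approximation for Fuchsian groups. Avila and Hubert
\cite{AvHu} later reached every $e$ by means of Teichm\"uller dynamics. Building
on \cite{HuLeTr}, Troubetzkoy \cite[Theorem 2]{Tr} showed that the Baire typical
table is recurrent when the obstacles are chosen, site by site, from a finite or
countable set meeting $\EEE\cup\EEE'$.

Here we prove this theorem, together with the periodic result on which it rests,
without appealing to any of these works. Beyond basic measure theory we need only
the Lebesgue density theorem and the first properties of continued fractions.

Let $\FFF$ be any subset of $(0,1)^2\cup\{(0,0)\}$. A table $W\in\F$ has at each
lattice point a rectangle of the prescribed dimensions, centered there and with
sides parallel to the axes; the dimensions $(0,0)$ mark an empty site. We give
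$\F$ the product topology, where $\FFF$ carries either the discrete topology, as
in \cite{Tr}, or the Euclidean one. The phase space of $W$ is a subset of
$\R^2\times\mathbb S^1$, and the unit speed billiard flow $\phi_t=\phi^W_t$
preserves the Lebesgue measure $\mu$. We ignore the null set of orbits that hit a
corner. A phase point is \emph{recurrent} if it returns to each of its
neighborhoods at arbitrarily large times, and $W$ is \emph{recurrent} if almost
every phase point is. Put
$$
\RRR=\{e\in(0,1)^2 : W_e \text{ is recurrent}\}.
$$

\begin{prop}\label{gdelta}
The recurrent tables form a $G_\delta$ subset of $\F$. In particular they have
measure $0$ or $1$ for every ergodic shift invariant Borel probability measure.
\end{prop}

\begin{theo}\label{typical}
If $\FFF$ meets $\RRR$, then the recurrent tables form a dense $G_\delta$ subset
of $\F$.
\end{theo}

\begin{theo}\label{periodic}
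The set $\RRR$ is a dense $G_\delta$ subset of $(0,1)^2$ and contains $\EEE$.
\end{theo}

The set $\EEE'$ enters \cite{Tr} as a dense $G_\delta$ of dimensions for which
$W_e$ is recurrent. Theorem \ref{periodic} proves anew that such a set exists, and
$\RRR$ is the largest possible choice for it. Thus Theorems \ref{typical} and
\ref{periodic} contain \cite[Theorem 2]{Tr}. We do not consider the separate
result of \cite{Tr} on purely periodic directions.

The passage from periodic to typical tables, by finite modifications and
semicontinuity, follows Lenci's treatment of the Lorentz gas \cite{Le1,Le2}. It
makes the annuli and return maps of \cite{Tr} unnecessary. The main simplification
is in Theorem \ref{periodic}. Instead of looking for directions in which all
orbits close up, as in \cite{HuLeTr}, we find one closed orbit for every slope
with odd numerator and denominator, by counting degrees in a finite graph. The
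reflection argument that closes this orbit, and the observation that parity
singles out the midpoints of the sides, are in \cite{HuLeTr}. The idea that one
band of closed orbits suffices in the presence of ergodicity is that of
\cite{AvHu}.

We begin with a standard reformulation of recurrence. A phase point
\emph{escapes} if its position tends to infinity as $t\to+\infty$. Fix a countable
base $\UUU$ of bounded open subsets of $\R^2\times\mathbb S^1$. For $U\in\UUU$ let
$N_U=N_U(W)$ be the set of phase points $z\in U$ such that $\phi_k z\notin U$ for
all integers $k\ge1$.

\begin{lemma}\label{equiv}
For a table $W$ the following are equivalent:
\begin{enumerate}
\item $W$ is recurrent;
\item the escaping points form a null set;
\item $\mu(N_U)=0$ for every $U\in\UUU$.
\end{enumerate}
\end{lemma}

\begin{proof}
A recurrent point does not escape, so (1) implies (2). The sets $\phi_kN_U$,
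$k\ge0$, are pairwise disjoint, so for every bounded open set $K$
$$
\sum_{k\ge0}\mu(N_U\cap\phi_{-k}K)=\sum_{k\ge0}\mu(\phi_kN_U\cap K)\le\mu(K)<\infty .
$$
By the Borel--Cantelli lemma almost every point of $N_U$ escapes, so (2) implies
(3). Finally, a point of $U$ that returns to $U$ at only finitely many positive
integer times lies in $\bigcup_{k\ge0}\phi_{-k}N_U$, so (3) implies (1).
\end{proof}

\begin{proofof}{Proposition \ref{gdelta}}
Fix $U\in\UUU$. Let $S(W)$ be the set of $z\in U$ that are based inside an
obstacle of $W$ or return to $U$ at some integer time $k\ge1$. Then
$\mu(N_U(W))=\mu(U)-\mu(S(W))$.

If $W_j\to W$, then almost every $z\in S(W)$ lies in $S(W_j)$ for all large $j$.
This is clear if $z$ is based inside an obstacle. Otherwise we may assume that, up
to its return time $k$, the orbit of $z$ misses the corners and the lattice points,
and has no collision at time $0$ or $k$. It then has finitely many collisions, all
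transversal, so $\phi^{W_j}_kz\to\phi^W_kz\in U$.

By Fatou's lemma, $W\mapsto\mu(N_U(W))$ is therefore upper semicontinuous. By
Lemma \ref{equiv} the set of recurrent tables is the intersection of the countably
many open sets $\{W:\mu(N_U(W))<1/m\}$. It is also shift invariant, which gives
the second assertion.
\end{proofof}

\begin{proofof}{Theorem \ref{typical}}
Let $e\in\FFF\cap\RRR$. The tables $W$ that agree with $W_e$ at all but finitely
many sites are dense in $\F$. If $z$ escapes in such a table, then for some
integer $k$ the forward orbit of $\phi^W_kz$ avoids the modified sites, so
$\phi^W_kz$ escapes in $W_e$. The escaping points of $W_e$ form a null set and
$\phi_k^W$ preserves measure, so those of $W$ form a null set as well. Hence $W$
is recurrent, and Proposition \ref{gdelta} completes the proof.
\end{proofof}

\section*{Periodic tables}

Fix $e=(p/q,r/s)\in\EEE$. Stretch $W_e$ horizontally by $q$ and vertically by $s$,
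and translate it, so that the obstacles become
$$
[0,p]\times[0,r]+(q\Z\times s\Z).
$$
This change of coordinates preserves billiard trajectories, escape and null sets.
The new table $W$ is a union of unit squares with integer vertices.

For a slope $\alpha>0$ let the particle move with velocity $(\pm1,\pm\alpha)$. Let
$\Sigma$ be the set of pairs consisting of a unit square of $W$ and a choice of the
two signs. For each $\sigma\in\Sigma$ use the coordinates $(\xi,\eta)\in[0,1]^2$
on its square in which the velocity is $(1,\alpha)$. When $\xi$ reaches $1$, the
particle enters the next square or bounces. In either case $\xi$ is reset to $0$
and $\sigma$ is replaced by a new element $H\sigma$. In the same way $\sigma$ is
replaced by $V\sigma$ when $\eta$ reaches $1$. The return map to $\xi=0$ is thus
the bijection of $\Sigma\times[0,1)$ given by
$$
T_\alpha(\sigma,\eta)=\bigl(HV^{\lfloor\eta+\alpha\rfloor}\sigma,\ \eta+\alpha \bmod 1\bigr).
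$$
The permutations $H$ and $V$ generate a transitive group, because any two squares
of $W$ are joined by a chain of adjacent squares and each sign can be reversed at
an obstacle. They commute with the group of translations $q\Z\times s\Z$, which
has a finite number $n$ of orbits on $\Sigma$.

\begin{lemma}\label{closed}
Let $u,v$ be coprime odd positive integers. Then $T_{v/u}$ has a periodic orbit,
of period at most $nu$, on which $u\eta\in\half$.
\end{lemma}

\begin{proof}
The table is symmetric in the lines $x=(p+jq)/2$ and $y=(r+js)/2$, $j\in\Z$,
which we call mirrors. They cut $W$ into L-shaped pieces. One piece $L$ has the
vertices
$$
D=(p,r),\qquad E=(p/2,r),\qquad F=(p,r/2),
$$
and three more vertices $A,B,C$ at which two mirrors cross (Figure \ref{fig}).
Since $p,r$ are odd and $q,s$ are even, both coordinates of each of $A,B,C$ lie in
$\half$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45]
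\draw[very thick] (1.5,1)--(3,1)--(3,0.5);
\draw[dashed] (3,0.5)--(3.5,0.5)--(3.5,2.5)--(1.5,2.5)--(1.5,1);
\draw (1.5,1)--(3,2.5)--(3.5,2)--(2.5,1)--(1.5,2)--(2,2.5)--(3.5,1)--(3,0.5);
\node[left] at (1.5,1) {$E$};   \node[below] at (3,0.5) {$F$};
\node[below left] at (3,1) {$D$}; \node[right] at (3.5,0.5) {$B$};
\node[right] at (3.5,2.5) {$A$};  \node[left] at (1.5,2.5) {$C$};
\end{tikzpicture}\qquad
\begin{tikzpicture}[scale=0.36]
\foreach \i in {-8,-4,0,4,8} \foreach \j in {-4,0,4}
  \draw[fill=gray!20] (\i,\j) rectangle +(3,1);
\draw[very thick] (1.5,1)--(4.5,4)--(8,0.5);
\draw (8,0.5)--(4.5,-3)--(1.5,0)--(-1.5,-3)--(-5,0.5)--(-1.5,4)--(1.5,1);
\node at (1.5,2.3) {$E$}; \node at (8.3,2) {$F'$};
\end{tikzpicture}
\caption{The path from $E$ to $F$ in $L$ and the resulting closed orbit, for
$e=(3/4,1/4)$ and $u=v=1$.}
\label{fig}
\end{figure}

Let $\LLL$ be the family of lines $vx\pm uy=c$ with $c\in\half$. It is invariant
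under reflection in every line $x=j/2$ or $y=j/2$, $j\in\Z$, and so under
reflection in the mirrors and in the sides of $L$. As $u$ and $v$ are odd, the
points $E$ and $F$ lie on lines of $\LLL$, while $A,B,C$ and the integer points,
among them $D$, do not.

Consider the finite graph whose edges are the chords that the lines of $\LLL$ cut
from $L$, and whose vertices are the endpoints of these chords. A vertex other
than $E$ and $F$ is interior to a side of $L$. It therefore has degree two, and
its two chords obey the law of reflection. The vertices $E$ and $F$ have degree
one, since $L$ has a right angle there. Hence the path that starts at $E$ must
end at $F$.

Unfold this path across the mirrors. We obtain a billiard trajectory in $W$ from
$E$, the midpoint of a horizontal side of an obstacle, to the midpoint $F'$ of a
vertical side of some obstacle. The vertical line through $E$ and the horizontal
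line through $F'$ are mirrors, and the reflections in them generate a group of
order four. The four images of our trajectory under this group join up to a closed
curve. At each junction the two arcs are symmetric about the normal to the
obstacle, so this curve is a billiard trajectory.

The curve runs along lines of $\LLL$. So it misses the integer points, and
$uy\in\half$ on it whenever $x\in\Z$. As $\eta\equiv\pm y \pmod 1$, it gives a
periodic orbit of $T_{v/u}$ on which $u\eta\in\half$. Up to translation there are
only $nu$ points $(\sigma,\eta)$ with this property. A periodic orbit cannot
contain two points that differ by a nonzero translation, since it would then be
invariant under that translation. Thus the period is at most $nu$.
\end{proof}

The next lemma is classical; the density argument is that of Cassels \cite{Ca}.

\begin{lemma}\label{approx}
Let $\e>0$. For almost every $\alpha>0$ there are coprime odd positive integers
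$u,v$, with $u$ arbitrarily large, such that $|\alpha-v/u|<\e/u^2$.
\end{lemma}

\begin{proof}
Let $\alpha>0$ be irrational, with consecutive convergents $v'/u'$ and $v''/u''$,
where $u'<u''$. The vectors $(u',v')$ and $(u'',v'')$ form a basis of $\Z^2$, so
one of them or their sum is a primitive vector $(u,v)$ with odd entries. Both
$|u'\alpha-v'|$ and $|u''\alpha-v''|$ are less than $1/u''$, and $u\le2u''$. Hence
$|\alpha-v/u|<4/u^2$, and $u$ can be taken arbitrarily large.

Let $X_m$ be the set of irrational $\alpha>0$ for which the inequality of the
lemma has no solution with $u\ge m$. For $\alpha\in X_m$ and $u\ge m$ as above,
the interval of radius $(4+\e)/u^2$ about $\alpha$ contains the interval of radius
$\e/u^2$ about $v/u$, which misses $X_m$. So no point of $X_m$ is a density point,
and $X_m$ is null.
\end{proof}

\begin{proofof}{Theorem \ref{periodic}}
The map $e\mapsto W_e$ is continuous for the Euclidean topology, so $\RRR$ is a
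$G_\delta$ by Proposition \ref{gdelta}. Since $\EEE$ is dense, it remains to show
that the table $W$ of this section is recurrent.

Fix an irrational $\alpha$ as in Lemma \ref{approx} with $\e=1/(4n)$, and let
$v/u$ run through the corresponding fractions, with $u\to\infty$. Then
\begin{equation}\label{close}
|k\alpha-kv/u|<\frac1{4u}\qquad\text{for } 0\le k\le nu .
\end{equation}
Let $Z_\sigma\subset[0,1)$ be the set of $\eta$ for which $(\sigma,\eta)$ escapes
under $T_\alpha$. By periodicity there are at most $n$ different sets $Z_\sigma$.
By Fubini's theorem and Lemma \ref{equiv} it suffices to show that they all have
measure $|Z_\sigma|=0$.

\smallskip
\emph{Step 1: either all the $Z_\sigma$ have measure $0$ or all have measure $1$.}
This is a case of the known ergodicity of square-tiled surfaces in irrational
directions \cite{Ve}, but it has a quick direct proof. Call an open interval
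$J\subset(0,1)$ \emph{balanced} if $|J\cap Z_\tau|=|J|/2$ for some $\tau\in\Sigma$,
and let $Y_u$ be the union of the balanced intervals of length $1/(2u)$. By the
density theorem, applied to the finitely many sets $Z_\tau$, almost every point
lies in only finitely many $Y_u$. Thus $|Y_u|\to0$.

Suppose that $0<|Z_\sigma|<1$, and let $u$ be large. Sliding an interval of length
$1/(2u)$ from a density point of $Z_\sigma$ to a density point of its complement,
we find such an interval $J\subset(0,1)$ with $|J\cap Z_\sigma|=|J|/2$. By
\eqref{close}, the distance from $k\alpha$ to $\Z$ exceeds $1/(2u)$ for $0<k<u$.
So the arcs $J+k\alpha$ of $\R/\Z$ with $|k|<u/2$ are pairwise disjoint, and at
most one contains $0$. Hence either all those with $k\ge0$ or all those with
$k\le0$ avoid $0$. For these $(u+1)/2$ values of $k$, the map $T_\alpha^k$
translates $\{\sigma\}\times J$ in one piece onto a set
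$\{\tau\}\times(J+k\alpha)$. Escape is an invariant property, so these arcs are
all balanced. This gives $|Y_u|\ge1/4$, a contradiction.

Thus each $|Z_\sigma|$ is $0$ or $1$. With $m=\lfloor\alpha\rfloor$, the exponent
$\lfloor\eta+\alpha\rfloor$ takes each of the values $m$ and $m+1$ on an interval.
Therefore $|Z_\sigma|$ is unchanged when $HV^m$ or $HV^{m+1}$ is applied to
$\sigma$. These two permutations generate the same transitive group as $H$ and
$V$, so $|Z_\sigma|$ does not depend on $\sigma$.

\smallskip
\emph{Step 2: the $Z_\sigma$ do not all have measure $1$.}
Let $R_k$ be the set of $\eta$ such that
$T_\alpha^k(\sigma,\eta)\in\{\sigma\}\times[0,1)$ for some $\sigma$. Only $n$
choices of $\sigma$ matter. So if almost every point escaped, almost every $\eta$
would lie in only finitely many $R_k$, and we would have $|R_k|\to0$.

Let $P\le nu$ be the period of the orbit given by Lemma \ref{closed}. Its second
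coordinate is rotated by $v/u$, and so takes all the $u$ values $(2j+1)/(2u)$,
$0\le j<u$. In particular $P\ge u$. Take a point $(\sigma,\eta_0)$ of this orbit
and any $\eta$ with $|\eta-\eta_0|<1/(4u)$. For $0\le k\le P$, by \eqref{close},
the number $\eta+k\alpha$ differs by less than $1/(2u)$ from $\eta_0+kv/u$, whose
distance to $\Z$ is at least $1/(2u)$. The two numbers therefore have the same
integer part. So for $P$ steps the $T_\alpha$-orbit of $(\sigma,\eta)$ visits the
same elements of $\Sigma$ as the periodic orbit, and $\eta\in R_P$.

Thus $R_P$ contains $u$ disjoint intervals of length $1/(2u)$, and $|R_P|\ge1/2$.
As $P\to\infty$ with $u$, the measures $|R_k|$ do not tend to $0$. By Step 1, all
the $Z_\sigma$ are null.
\end{proofof}

\section*{Lorentz gas}

When $\FFF$ is discrete, the proofs of Lemma \ref{equiv}, Proposition \ref{gdelta}
and Theorem \ref{typical} make no use of the shape of the obstacles or of the
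lattice. Indeed, if $W_j\to W$, then a given finite piece of orbit is the same in
$W_j$ as in $W$ for all large $j$. Conze \cite{Co} and Schmidt \cite{Sc} proved
that a planar periodic Lorentz gas with finite horizon and disjoint $C^3$
scatterers of positive curvature is recurrent. Suppose such a gas is obtained by
placing a finite set $e$ of scatterers at each point of a lattice $\Lambda$. Using
their theorem in place of Theorem \ref{periodic}, we find that the recurrent tables
form a dense $G_\delta$ subset of $\{0,e\}^\Lambda$, where $0$ marks an empty
site. This recovers \cite[Theorem 5]{Tr}.

\end{document}
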